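\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RPP}{\operatorname{RPP}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title[Toggles and the cactus group]{On Reverse Plane Partitions of Minuscule Posets: Toggles and the Cactus Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On order ideals of a minuscule poset, toggles act as simple reflections. Dranowski, Elek, Kamnitzer, and Morton-Ferguson conjectured an extension to reverse plane partitions of arbitrary height: the toggles should generate the action of the cactus group. We disprove the conjecture and determine exactly where it holds in types $A$ and $D$.

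For a spin representation of $\mathfrak{so}_{2n}$, every toggle comes from the cactus group, but the quotient of the cactus action by the normal closure of the toggles is $(\Z/2)^{\lfloor n/2\rfloor-2}$. The obstruction is found in the poles of a generating function for the signs of permutations of weight spaces.
\end{abstract}

\maketitle

\section{Introduction}

The uniform theory of order ideals of minuscule posets rests on one lemma of Rush and Shi \cite{RS}: toggling at all elements labeled $i$ has the same effect as the simple reflection $s_i$. This lemma yields cyclic sieving for rowmotion \cite{RS}, homomesy for cardinality statistics \cite{RW}, and the coincidental down-degree expectations property \cite{Rush}.

Order ideals are reverse plane partitions of height one. At greater heights the toggles extend piecewise-linearly, but the braid relations are lost, and the Weyl group must be replaced by something larger. In type $A$ the toggles are the Bender--Knuth involutions, and they generate the action of the cactus group \cite{BK,CGP,Hal}.

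Dranowski, Elek, Kamnitzer, and Morton-Ferguson \cite{DEKM} conjectured that the same is true for every minuscule poset. Brown, Elek, and Halacheva \cite{BEH} proved this for the vector representation in type $D$, leaving the spin representations and types $E_6$ and $E_7$. More recently, Rush \cite{Rush26} lifted the toggles at height two to maps between bases, and showed that outside type $A$ no Tits representative of a Coxeter element permutes the canonical basis.

Here we show that the conjecture is false, and we measure its failure for all spin representations. We do not decide the cases $E_6$ and $E_7$.

\subsection{Toggles and the cactus group}

Let $\mathfrak g$ be a simply laced simple Lie algebra with Weyl group $W$, and normalize its roots to have squared length $2$. Let $\lambda$ be a minuscule weight and $P$ its minuscule heap. Thus each $p\in P$ is labeled by a node $i(p)$ of the Dynkin diagram, elements with the same label form a chain, and
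\[\phi(I):=\lambda-\sum_{p\in I}\alpha_{i(p)}\]
is a bijection from the order ideals of $P$ to $W\lambda$.

Let $\RPP_m$ be the set of order-reversing maps $\pi\colon P\to\{0,\dots,m\}$.

\begin{df}
Let $[a,b]$ be the range of values that $\pi(p)$ may take when the other values of $\pi$ are held fixed. \emph{Toggling at $p$} replaces $\pi(p)$ by $a+b-\pi(p)$. We write $t_i$ for the product of the toggles at all elements labeled $i$, and $\T_m$ for the group of permutations of $\RPP_m$ generated by the $t_i$.
\end{df}

The set $\RPP_m$ is a model for the crystal of the irreducible representation $V^{m\lambda}$. We write $e_i,f_i$ for the crystal operators. For a connected subdiagram $J$, let $w_J$ be the longest element of $W_J$, and let $\theta_J$ be the automorphism of $J$ induced by $-w_J$.

\begin{df}
The \emph{Lusztig involution} $\xi_J$ is the unique permutation of $\RPP_m$ that preserves each component of the restricted $J$-crystal and satisfies $\xi_Jf_i=e_{\theta_J(i)}\xi_J$ for $i\in J$. We write $\C_m$ for the group generated by the $\xi_J$.
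\end{df}

The group $\C_m$ is the image of the cactus group of $\mathfrak g$ \cite{HKRW}. We write $\T$ and $\C$ for the corresponding groups acting on all heights at once. At height one, $t_i=s_i=\xi_{\{i\}}$, so the following conjecture extends the Rush--Shi lemma.

\begin{conj}[\cite{DEKM}; see \cite{BEH}, Conjecture 1.1(1)]\label{conj}
The action of the cactus group factors through a surjection onto the toggle group. That is, $\T=\C$.
\end{conj}

\begin{thm}\label{prel}
In types $A$ and $D$, Conjecture~\ref{conj} holds if and only if $\lambda$ is not a spin weight of $D_n$ with $n\ge6$. When it fails, $\T_m\ne\C_m$ for every sufficiently large $m$.
\end{thm}

\subsection{The spin representations}

Let $\mathfrak g=\mathfrak{so}_{2n}$ with $n\ge4$. Its simple roots are $\alpha_i=\e_i-\e_{i+1}$ for $i<n$ and $\alpha_n=\e_{n-1}+\e_n$. The two spin weights are exchanged by a diagram automorphism, so we take $\lambda=\frac12(\e_1+\dots+\e_n)$.

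The connected subdiagrams containing both $n-1$ and $n$ are $D_k:=\{n-k+1,\dots,n\}$ for $3\le k\le n$. We call all other connected subdiagrams \emph{linear}. Note that $D_3$ is not linear in this sense.

\begin{thm}\label{main}
Let $\lambda$ be a spin weight of $D_n$.
\begin{enumerate}
\item The group $\T$ is generated by the $\xi_J$ with $J$ linear. In particular, $\T\subset\C$.
\item The group $\T$ contains $\xi_{D_k}$ for $k\ge n-2$, and $\C$ is generated by $\T$ and the $\xi_{D_k}$ with $3\le k\le n/2$.
\item There is an $m_0=m_0(n)$ such that, for all $m\ge m_0$,
\[\C_m/\langle\!\langle\T_m\rangle\!\rangle\cong(\Z/2)^{\lf loor n/2\rfloor-2},\]
where $\langle\!\langle\cdot\rangle\!\rangle$ denotes normal closure. The $\xi_{D_k}$ with $3\le k\le n/2$ map to a basis. The same holds for $\C/\langle\!\langle\T\rangle\!\rangle$.
\end{enumerate}
\end{thm}

Theorem~\ref{prel} follows from Theorem~\ref{main} and the known cases recalled above.

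Parts (1) and (2) are proved by explicit identities. For part (3), we must show that no relation in $\C_m$ can eliminate the remaining generators. A relation forces a congruence modulo $2$ for every weight space, obtained by taking determinants in the canonical basis. Summed over weights, these congruences become a linear dependence among rational functions over $\F_2$. A residue of this dependence detects each nonlinear subdiagram up to complementation.

\subsection{Applications}

The smallest counterexample occurs for $\mathfrak{so}_{12}$. The subdiagrams $\{3,4,5\}$ and $\{4,5,6\}$ both have type $A_3$. The Lusztig involution of the first is a product of the $t_i$, and that of the second is not.

Theorem~\ref{main} also supplies the best possible repair of the conjecture for spin weights. Adjoining $\lfloor n/2\rfloor-2$ explicit involutions to the toggles generates the cactus action, and no smaller set of additional elements suffices.

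Section 2 collects the background. Section 3 proves parts (1) and (2) of Theorem~\ref{main}, and Section 4 proves part (3).

\section{Crystals, Tableaux, and Canonical Bases}

From now on, $\lambda$ is the spin weight above and $m\ge1$. Maps are composed from right to left.

\subsection{Crystals and tableaux}

Encode $\pi\in\RPP_m$ by the order ideals $I_1\subset\dots\subset I_m$, where $I_s=\{p:\pi(p)>m-s\}$, and set $\wt\pi=\sum_s\phi(I_s)$. For a node $i$, list the nonzero signs $(\phi(I_s),\alpha_i)$ in order of increasing $s$, and repeatedly cancel adjacent pairs $-+$. Then $f_i$ adds an element labeled $i$ to the ideal with the rightmost remaining $+$. Similarly, $e_i$ removes one from the ideal with the leftmost remaining $-$.

This is the crystal of $V^{m\lambda}$ \cite[Theorem 2.29]{DEKM}. We have $\wt(t_i\pi)=s_i\wt\pi$ and $\wt(\xi_J\pi)=w_J\wt\pi$. The definition of $\xi_J$ gives the cactus relations
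\begin{equation}\label{cactus}
\xi_K\xi_J\xi_K=\xi_{\theta_K(J)}\qquad(J\subset K).
\end{equation}

The \emph{Gelfand--Tsetlin pattern} of a semistandard tableau has as its $i$th row the shape formed by the entries at most $i$. The Bender--Knuth involution $\beta_i$ reflects each entry of row $i$ in the range allowed by the other rows.

\begin{thm}[\cite{BK,BZ}]\label{evac}
On the usual crystal of semistandard tableaux, the Lusztig involution for $\{1,\dots,k\}$ is
\[\beta_1(\beta_2\beta_1)\cdots(\beta_k\cdots\beta_1).\]
For rectangular tableaux with entries at most $k+1$, this map rotates the tableau by $180^\circ$ and replaces each entry $a$ by $k+2-a$.
\end{thm}

\subsection{Branching and canonical bases}

We use two further results from the literature.

\begin{thm}[\cite{Ok98}; \cite{Kob}, Theorem E]\label{mf}
For $1\le l\le n-1$, the restriction of $V^{m\lambda}$ to $\mathfrak{so}_{2l}\oplus\mathfrak{so}_{2n-2l}$ is multiplicity-free.
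\end{thm}

Let $\mathfrak g_J$ be the Levi subalgebra for $J$, and let $\rho_J$ be the half-sum of its positive roots. Let $\nu_J(\pi)$ be the highest weight of the $J$-component containing $\pi$, and set
\[d_J(\pi):=(\nu_J(\pi)-\wt\pi,\rho_J).\]
This is the number of raising operators needed to reach the top of that component.

Let $\dot w_J$ be the Tits representative of $w_J$, formed from the elements $\exp(F_i)\exp(-E_i)\exp(F_i)$, where $E_i,F_i$ are the Chevalley generators. Write $G(\pi)$ for the canonical basis vector of $V^{m\lambda}$ indexed by $\pi$.

\begin{thm}[\cite{Lus}, 21.1.2 and 27.1.7--27.1.8]\label{canon}
There is a filtration of $V^{m\lambda}$ by $\mathfrak g_J$-submodules, each spanned by canonical basis vectors, whose successive quotients correspond to the components of the $J$-crystal. In these quotients,
\[\dot w_JG(\pi)=(-1)^{d_J(\pi)}G(\xi_J\pi).\]
\end{thm}

The sign arises because $\dot w_J$ sends the highest canonical basis vector of a quotient to the lowest, and conjugates $F_i$ to $-E_{\theta_J(i)}$. This action of the longest element is the basis of Stembridge's enumeration of self-evacuating tableaux \cite{Stem}. See Gossow--Yacobi \cite{GY} for the triangular form used here.

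\section{Proof of Theorem 1.5, Parts (1) and (2)}

We begin by identifying the toggles with Bender--Knuth involutions in two ways. Put
\[q_k:=t_1(t_2t_1)\cdots(t_k\cdots t_1),\qquad \eta:=\xi_{\{1,\dots,n-1\}},\qquad\eta':=\xi_{\{1,\dots,n-2,n\}}.\]

\begin{lem}\label{GT}
We have $\xi_{\{1,\dots,k\}}=q_k$ for $1\le k\le n-1$, and $\eta'=q_{n-2}\,t_nt_{n-2}\cdots t_1$.
\end{lem}

\begin{proof}
Write $\phi(I)=\lambda-\sum_{k\in K}\e_k$, so that $K\subset[n]$ has even size, and put $c_i=|K\cap[i]|$. The number of elements of $I$ labeled $i$ is $c_i$ for $i\le n-2$. It is $\lfloor c_{n-1}/2\rfloor$ for $i=n-1$, and $\lceil c_{n-1}/2\rceil=c_n/2$ for $i=n$. Hence containment of ideals is equivalent to the corresponding inequalities between all the $c_i$.

It follows that $\pi\in\RPP_m$ corresponds to a semistandard tableau with columns $K_m,\dots,K_1$, each of even length and possibly empty. Its Gelfand--Tsetlin pattern is as follows.
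\begin{itemize}
\item For $i\le n-2$, row $i$ lists the values of $\pi$ at the elements labeled $i$.
\item Row $n-1$ lists, alternately, the values at the elements labeled $n$ and $n-1$.
\item Row $n$ lists each value at an element labeled $n$ twice, padded with a zero if necessary.
\end{itemize}

In row $n-1$, the entries in odd positions are forced by row $n$. Therefore $\beta_i=t_i$ for all $i\le n-1$. The signature rule shows that $f_i$ and $e_i$ are the usual raising and lowering operators on tableaux, respectively. Exchanging raising with lowering does not change a Lusztig involution, so Theorem~\ref{evac} gives the first assertion.

Now replace each $K$ by $K\triangle\{n\}$. This gives tableaux with $m$ columns of odd length. Rows $1,\dots,n-1$ of the pattern are unchanged. Row $n$ consists of $m$ followed by each value at an element labeled $n-1$ twice, again padded if necessary. The same argument applies with the nodes $n-1$ and $n$ exchanged, and gives the second assertion.
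\end{proof}

The formulas of Lemma~\ref{GT} can be solved successively for $t_1,\dots,t_n$. Every linear subdiagram is an interval in one of the paths $1,\dots,n-1$ and $1,\dots,n-2,n$. By \eqref{cactus}, its involution is a product of involutions of initial segments of that path. This proves part (1).

The next lemma is a piecewise-linear form of the reciprocity theorem of Okada \cite{Ok21}. We include a proof.

\begin{lem}\label{full}
We have $\xi_{D_n}\in\T$.
\end{lem}

\begin{proof}
Put $N=n-1$. By the preceding proof, $\RPP_m$ is the set of patterns with $N$ rows and entries in $[0,m]$. Let $\kappa$ reverse each row and replace each entry $a$ by $m-a$. Then $\kappa$ reverses and negates the sign words in the signature rule, and it exchanges the labels $n-1$ and $n$ exactly when $n$ is odd. Hence $\kappa=\xi_{D_n}$.

Consider the tableaux of shape $(m^N)$ with entries at most $2N$. For $i\le N$, row $2N-i$ of their patterns has $i$ entries that are not forced. Identify $\RPP_m$ with the patterns in which these entries agree with row $i$. On this subset, $\beta_i\beta_{2N-i}$ acts as $t_i$ for $i<N$, and $\beta_N$ acts as $t_{n-1}t_n$. The Lusztig involution $\xi$ for these rectangular tableaux restricts to $\kappa$, and it satisfies $\xi\beta_i=\beta_{2N-i}\xi$.

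Let $h=(h_1,\dots,h_{2N-1})$ satisfy $h_i\equiv i\pmod2$ and $|h_i-h_{i+1}|=1$. Let $g_h$ apply $\beta_i$ at each time $\tau\equiv i\pmod 2$ with $h_i\le\tau<h_{2N-i}+2N$, in chronological order. For $h_i=i$, we have $g_h=\xi$ by Theorem~\ref{evac}.

Raising a local minimum $h_i$ by $2$ changes $g_h$ to $\beta_{2N-i}g_h\beta_i$, so it does not affect whether $g_h=\xi$. Such moves lead from the sequence $h_i=(i\bmod2)$ to the sequence $h_i=i$. Therefore
\[\xi=\Bigl(\prod_{i\text{ odd}}\beta_i\prod_{i\text{ even}}\beta_i\Bigr)^N.\]
Each of the two products is symmetric under $i\mapsto2N-i$, and so restricts to an element of $\T$.
\end{proof}

Our last lemma in this section relates complementary subdiagrams. Set $\xi_{D_2}:=\xi_{\{n-1\}}\xi_{\{n\}}$, which lies in $\T$, and set $\gamma:=\eta'\eta$.

\begin{lem}\label{rel}
We have $\xi_{D_n}\xi_{D_{n-1}}=\gamma$. If $k,l\ge2$ and $k+l=n$, then
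\[\xi_{D_n}\,\xi_{D_k}\,(\eta\,\xi_{D_l}\,\eta)\,\gamma^l=1.\]
\end{lem}

\begin{proof}
Let $r=t_{n-2}\cdots t_1$. Since $\eta'$ is an involution, Lemma~\ref{GT} gives $\gamma=r^{-1}t_nt_{n-1}r$. As $t_{n-1}$ and $t_n$ commute, $\gamma$ is an involution. On weights, it negates the first and last coordinates.

The defining properties of $\eta$ and $\eta'$ show that $\gamma$ commutes with $f_2,\dots,f_{n-2}$ and that $\gamma f_{n-1}=f_n\gamma$. Because $\gamma^2=1$, also $\gamma f_n=f_{n-1}\gamma$.

Recall that $w_{D_k}$ negates the last $k$ coordinates, except that it fixes the last one when $k$ is odd. It follows that $\xi_{D_n}\xi_{D_{n-1}}\gamma$ preserves weights and commutes with the operators of $D_{n-1}$. By Theorem~\ref{mf} with $l=1$, the highest element of a $D_{n-1}$-component is determined by its weight. So this map is the identity. In particular, $\xi_{D_n}$ commutes with $\gamma$.

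Now define
\[f_0:=\gamma f_1\gamma=\eta e_n\eta,\qquad e_0:=\gamma e_1\gamma=\eta f_n\eta.\]
(These play the role of the affine operators on a Kirillov--Reshetikhin crystal; compare \cite{FOS}.) The first expressions show that $e_0,f_0$ commute with $e_j,f_j$ for $j\ge3$, and that $\xi_{D_n}f_0=e_0\xi_{D_n}$. The second show that conjugation by $\eta$ carries the operators of $D_l$ to those indexed by $D'_l:=\{0,1,\dots,l-1\}$. The latter therefore define a crystal for the copy of $\mathfrak{so}_{2l}$ on the first $l$ coordinates, with Lusztig involution $\eta\xi_{D_l}\eta$.

The operators of $D'_l$ commute with those of $D_k$. Together they give a crystal for $\mathfrak{so}_{2l}\oplus\mathfrak{so}_{2k}$ with the character of $V^{m\lambda}$. By Theorem~\ref{mf}, its highest elements are determined by their weights.

It remains to check that $g:=\xi_{D_n}\xi_{D_k}(\eta\xi_{D_l}\eta)\gamma^l$ preserves weights and commutes with both families of operators.
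\begin{itemize}
\item On weights, the first three factors multiply the first and last coordinates by $(-1)^l$ and fix the others. So does $\gamma^l$.
\item On the operators of $D_k$, conjugation by $g$ exchanges raising and lowering twice. It exchanges the nodes $n-1$ and $n$ a number of times congruent to $n+k+l$, which is even.
\item On the operators of $D'_l$, it exchanges raising and lowering twice. It exchanges the nodes $0$ and $1$ a number of times congruent to $2l$.
\end{itemize}
Hence $g=1$.
\end{proof}

Since $\eta,\gamma,\xi_{D_2},\xi_{D_n}\in\T$, Lemma~\ref{rel} shows that $\xi_{D_{n-1}}$ and $\xi_{D_{n-2}}$ belong to $\T$. It also shows that $\xi_{D_k}\in\T\xi_{D_{n-k}}\T$ for $3\le k\le n-3$. This proves part (2).

\section{Proof of Theorem 1.5, Part (3)}

Fix a relation
\begin{equation}\label{word}
\xi_{J_r}\cdots\xi_{J_1}=1\quad\text{in }\C_m,
\end{equation}
and put $w_s=w_{J_s}\cdots w_{J_1}$, with $w_0=1$. We extract information from \eqref{word} in three lemmas.

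\subsection{Signs}

For a weight $\mu$, let $F_J(\mu)$ be the sum of $d_J(\pi)$ over all $\pi\in\RPP_m$ of weight $\mu$. Let $V_\mu$ be the $\mu$-weight space of $V^{m\lambda}$.

\begin{lem}\label{sign}
There is an element $\zeta$ of the root lattice such that, for all $\mu$,
\[\sum_{s=1}^rF_{J_s}(w_{s-1}\mu)\equiv(\mu,\zeta)\dim V_\mu\pmod 2.\]
\end{lem}

\begin{proof}
Choose a total order on the crystal elements of each weight. By Theorem~\ref{canon}, the matrix of $\dot w_J\colon V_\mu\to V_{w_J\mu}$ is a signed permutation matrix times a unipotent matrix. Its determinant is $(-1)^{F_J(\mu)}$ times the sign of the bijection induced by $\xi_J$.

By \eqref{word}, $w_r$ fixes every weight of $V^{m\lambda}$, so $w_r=1$. Hence $\dot w_{J_r}\cdots\dot w_{J_1}$ lies in the kernel of the map from the Tits group to $W$. It therefore acts on $V_\mu$ by $(-1)^{(\mu,\zeta)}$, for some $\zeta$ in the root lattice that is independent of $\mu$.

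Now take determinants on $V_\mu$. The signs of the bijections multiply to $1$, again by \eqref{word}.
\end{proof}

\subsection{Generating functions}

Let $\Phi=w^{-1}\Phi_J$, where $w\in W$ and $\Phi_J$ is the root system of $J$. Define two sets of unordered pairs:
\[E^-=\{\{i,j\}:\e_i-\e_j\in\Phi\},\qquad E^+=\{\{i,j\}:\e_i+\e_j\in\Phi\}.\]
There are two cases.
\begin{itemize}
\item If $J$ is linear, then $E^-\cap E^+=\varnothing$. We call $\Phi$ \emph{linear}.
\item If $J=D_k$, then $E^-=E^+$ is the set of all pairs in some $k$-subset $S\subset[n]$. We write $\Phi=\Phi(S)$.
\end{itemize}
In both cases, if $\{i,j\}\in E^-$, then the transposition of $i$ and $j$ preserves $E^-$ and $E^+$.

Introduce the power series
\[Z=\prod_{i<j}\frac1{1-x_ix_j},\qquad Y_\Phi=\prod_{\{i<j\}\in E^-}(x_i-x_j)\prod_{\{i,j\}\notin E^+}\frac1{1-x_ix_j},\]
and the polynomial $Q=\prod_{i<j}(x_i-x_j)(1-x_ix_j)$. Let $M_{ij}$ be the linear operator that multiplies a monomial $x^a$ by $\min(a_i,a_j)$. Set
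\[R_\Phi:=\sum_{\{i,j\}\in E^-}\frac{M_{ij}(Y_\Phi)}{Y_\Phi}.\]
Since $Q/Y_\Phi$ is a polynomial, $QR_\Phi$ is a power series with integer coefficients. It does not depend on $m$.

Write $\Phi_s=w_{s-1}^{-1}\Phi_{J_s}$ for the root systems attached to \eqref{word}.

\begin{lem}\label{series}
There is an $m_0=m_0(n)$ such that, if $m\ge m_0$, then $Q\sum_sR_{\Phi_s}$ reduces modulo $2$ to a polynomial.
\end{lem}

\begin{proof}
Encode the weight $m\lambda-\sum_ia_i\e_i$ by $x^a$. In the tableau model, the character $\chi$ of $V^{m\lambda}$ becomes the sum of the Schur polynomials whose shapes have at most $m$ columns, all of even length. By Littlewood's identity \cite[I.5, Example 5(b)]{Mac}, $\chi$ agrees with $Z$ through degree $2m$.

Fix $w$ and $J$. Give $\Phi=w^{-1}\Phi_J$ the positive system $\Phi^+=w^{-1}\Phi_J^+$, with half-sum $\rho$ and Weyl denominator $\Delta=\prod_{\alpha\in\Phi^+}(e^{\alpha/2}-e^{-\alpha/2})$. Let $F=\sum_\mu F_J(w\mu)e^\mu$, and let $|\alpha|$ denote the operator that multiplies $e^\mu$ by $|(\mu,\alpha)|$.

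If $\nu$ is dominant for $\Phi$ and $v$ lies in its Weyl group, then
\[\tfrac12\sum_{\alpha\in\Phi^+}|(v(\nu+\rho),\alpha)|=(\nu+\rho,\rho).\]
Decomposing $\chi$ into irreducible characters for $\Phi$ and applying the Weyl character formula, we obtain
\begin{equation}\label{weyl}
\Delta F=\tfrac12\sum_{\alpha\in\Phi^+}|\alpha|(\Delta\chi)-\Delta\sum_\mu(\mu+\rho,\rho)\dim V_\mu\,e^\mu.
\end{equation}

We have $\Delta=\pm e^\delta\Delta_0$, where
\[\Delta_0=\prod_{E^-}(x_i-x_j)\prod_{E^+}(1-x_ix_j),\qquad 2\delta=\sum_{E^-}(\e_i+\e_j)+\sum_{E^+}(\e_i+\e_j).\]
Note that $\Delta_0Z=Y_\Phi$. A monomial $x^a$ of $\Delta_0\chi$ represents the weight $m\lambda+\delta-\sum_i a_i\e_i$ in $\Delta\chi$.

For $\{i,j\}\in E^-$ we have $\delta_i=\delta_j$, so $\frac12|\e_i-\e_j|$ multiplies this monomial by
\[\tfrac12(a_i+a_j)-\min(a_i,a_j).\]
For $\{i,j\}\in E^+$, and in degree at most $m$, the operator $|\e_i+\e_j|$ multiplies it by $m+\delta_i+\delta_j-a_i-a_j$. Thus, through degree $m$, equation \eqref{weyl} reads
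\[\Delta_0F=L_1(Y_\Phi)-\sum_{E^-}M_{ij}(Y_\Phi)-\Delta_0L_2(Z),\]
where $L_1$ and $L_2$ multiply $x^a$ by affine functions of $a$.

For any such operator $L$, the quotients $L(Y_\Phi)/Y_\Phi$ and $L(Z)/Z$ are linear combinations of $1$, the $x_i/(x_i-x_j)$, and the $x_ix_j/(1-x_ix_j)$. Multiplying by the polynomial $Q/Y_\Phi$, we conclude that, through degree $m$,
\[QZ^{-1}F=p-QR_\Phi\]
for a polynomial $p$ of degree at most $\deg Q$. If $m\ge\deg Q$, this identity forces $p$ to have integer coefficients. Likewise, $QZ^{-1}\sum_\mu(\mu,\zeta)\dim V_\mu e^\mu$ agrees through degree $m$ with an integer polynomial of degree at most $\deg Q$.

By Lemma~\ref{sign}, $Q\sum_sR_{\Phi_s}$ is therefore congruent modulo $2$, through degree $m$, to a polynomial of degree at most $\deg Q$.

Let $U\subset\F_2[[x_1,\dots,x_n]]$ be spanned by the polynomials of degree at most $\deg Q$ and the finitely many series $QR_\Phi$. Since $U$ is finite, we can choose $m_0\ge\deg Q$ so that every nonzero element of $U$ has a nonzero term of degree at most $m_0$. For $m\ge m_0$, the congruence then holds in all degrees.
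\end{proof}

\subsection{Residues}

From here on we work over $\F_2$. Let $T=\{1,2,3,4\}$ and $u=x_1x_2x_3x_4$. If a rational function $f$ has at most a simple pole along $u=1$, let $\Res f$ be the restriction of $(1-u)f$ to $u=1$. For a splitting $T=\{i,j\}\sqcup\{k,l\}$, define
\[\psi_{ij}(y):=\frac{(1-yx_i)(1-yx_j)}{(1-y/x_k)(1-y/x_l)}.\]

\begin{lem}\label{res}
Each $R_\Phi$ is a rational function with at most a simple pole along $u=1$, and
\begin{equation}\label{resform}
\Res R_\Phi=\sum\ \prod_{\substack{z\ne i,j\\ \{i,z\}\in E^-}}\psi_{kl}(x_z)\prod_{\substack{z\notin T\\ \{i,z\}\notin E^+}}\psi_{ij}(x_z).
\end{equation}
The sum is over the pairs $\{i,j\}\subset T$ in $E^-$ whose complement $\{k,l\}$ in $T$ satisfies $\{i,k\},\{i,l\}\notin E^+$.
\end{lem}

\begin{proof}
Fix $\{i,j\}\in E^-$. Let $A$ be the set of $z\ne i,j$ with $\{i,z\}\in E^-$, and let $C$ be the set of $z\ne i,j$ with $\{i,z\}\notin E^+$. Put
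\[H(y)=\prod_{z\in A}(y-x_z)\prod_{z\in C}\frac1{1-yx_z},\qquad g=(x_i-x_j)H(x_i)H(x_j).\]
Up to a factor independent of $x_i$ and $x_j$, the series $Y_\Phi$ is $g$ or $g/(1-x_ix_j)$. Since
\[M_{ij}\Bigl(\frac g{1-x_ix_j}\Bigr)=\frac{M_{ij}(g)}{1-x_ix_j}+\frac{x_ix_j\,g}{(1-x_ix_j)^2},\]
it suffices to analyze $M_{ij}(g)/g$.

Expand $H(y)$ and $yH(y)$ in partial fractions in $y$. This writes $g$ as a sum of terms that are polynomial in $x_i$ or $x_j$, together with one term for each pair $\{k,l\}\subset C$, namely
\[g_{kl}=H_1(1/x_k)H_1(1/x_l)\,(x_i-x_j)H_0(x_i)H_0(x_j).\]
Here $H_0(y)=1/((1-yx_k)(1-yx_l))$ and $H_1=H/H_0$.

Applying $M_{ij}$ to a term that is polynomial in $x_i$ or $x_j$, and dividing by $g$, gives a rational function whose denominator is a product of factors $x_a$, $x_a-x_b$, and $1-x_ax_b$. Such a function is regular along $u=1$.

The term $g_{kl}$ is a linear combination of $1/((1-x_ix_k)(1-x_jx_l))$ and $1/((1-x_ix_l)(1-x_jx_k))$, with coefficients independent of $x_i$ and $x_j$. The identity
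\[\sum_{s,t\ge0}\min(s,t)\,a^sb^t=\frac{ab}{(1-a)(1-b)(1-ab)}\]
therefore gives
\[M_{ij}(g_{kl})=\frac{x_ix_jx_kx_l}{1-x_ix_jx_kx_l}\,g_{kl}.\]

This contributes to the residue only when $\{i,j,k,l\}=T$. The contribution is then
\[\frac{g_{kl}}g=\frac{H_1(1/x_k)H_1(1/x_l)}{H_1(x_i)H_1(x_j)}.\]
On $u=1$, a factor $y-x_z$ of $H_1$ contributes $\psi_{kl}(x_z)$ to this ratio, and a factor $1/(1-yx_z)$ contributes $\psi_{ij}(x_z)$.
\end{proof}

We now combine the three lemmas.

\begin{prop}\label{parity}
Suppose $m\ge m_0$, and let $S\subset[n]$ satisfy $3\le|S|\le n-3$. Then the number of $s$ for which $\Phi_s$ is $\Phi(S)$ or $\Phi([n]\setminus S)$ is even.
\end{prop}

\begin{proof}
Permuting the variables, we may assume that $1,2\in S$ and $3,4\notin S$. The sets
\[S_1=S\setminus T,\qquad S_2=[n]\setminus(S\cup T)\]
are both nonempty, and together they have $n-4$ elements. Since $Q$ is prime to $1-u$, Lemma~\ref{series} gives
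\begin{equation}\label{zero}
\sum_s\Res R_{\Phi_s}=0.
\end{equation}

Specialize $x_z=1/x_1$ for $z\in S_1$ and $x_z=1/x_3$ for $z\in S_2$. No denominator in \eqref{resform} vanishes identically. So each term becomes an element of $\F_2(x_1,x_2,x_3)$, where $x_4=1/(x_1x_2x_3)$. We compute its order of pole along the divisor $x_1x_2=1$, which is also the divisor $x_3x_4=1$.

Consider the term indexed by $\{i,j\}$. Its factors with $z\in T$ are regular along this divisor. Each $z\notin T$ contributes one of
\[1,\qquad\psi_{ij}(x_z),\qquad\psi_{kl}(x_z),\qquad\psi_{ij}(x_z)\psi_{kl}(x_z).\]
If $1\in\{a,b\}$, then $\psi_{ab}(1/x_1)=0$. The functions $\psi_{23}(1/x_1)$ and $\psi_{24}(1/x_1)$ are regular along the divisor, whereas
\[\psi_{34}(1/x_1)=\frac{(1-x_3/x_1)(1-x_4/x_1)}{(1-x_1^{-2})(1-(x_1x_2)^{-1})}\]
has a simple pole. So an index $z\in S_1$ contributes a pole exactly when its factor is $\psi_{34}(x_z)$ alone, and that pole is simple. In the same way, $z\in S_2$ contributes a pole exactly when its factor is $\psi_{12}(x_z)$ alone.

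Thus every term has a pole of order at most $n-4$. For equality, every $z\in S_1$ must contribute $\psi_{34}(x_z)$, and every $z\in S_2$ must contribute $\psi_{12}(x_z)$. In that case $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$. Because $S_1$ and $S_2$ are both nonempty, some $z$ contributes $\psi_{kl}(x_z)$ alone. For this $z$ we have $\{i,z\}\in E^-\cap E^+$, so $\Phi$ is not linear.

Suppose then that $\Phi=\Phi(S')$. The terms of \eqref{resform} have $i,j\in S'$ and $k,l\notin S'$. An index $z\notin T$ contributes $\psi_{kl}(x_z)$ if $z\in S'$, and $\psi_{ij}(x_z)$ otherwise. So order $n-4$ is attained only if $S'=S$ or $S'=[n]\setminus S$. In either case \eqref{resform} has just one term, namely
\[\prod_{z\in S_1}\psi_{34}(x_z)\prod_{z\in S_2}\psi_{12}(x_z),\]
and its pole has order exactly $n-4$. By \eqref{zero}, this term occurs an even number of times.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Let $m\ge m_0$ and $3\le k\le n/2$. Sum Proposition~\ref{parity} over the unordered pairs $\{S,[n]\setminus S\}$ with $|S|=k$. This shows that every relation \eqref{word} has an even number of indices $s$ with $J_s\in\{D_k,D_{n-k}\}$.

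Counting these letters modulo $2$, for each $k$, therefore defines a homomorphism
\[\C_m\longrightarrow(\Z/2)^{\lfloor n/2\rfloor-2}.\]
It sends the $\xi_{D_k}$ with $3\le k\le n/2$ to the standard basis. By part (1), it is trivial on $\T_m$.

On the other hand, part (2) shows that $\C_m/\langle\!\langle\T_m\rangle\!\rangle$ is generated by the images of these $\lfloor n/2\rfloor-2$ involutions. They commute by \eqref{cactus}. So the induced map on the quotient is an isomorphism. The same argument applies to $\C$, using the projection $\C\to\C_{m_0}$. \qed

\begin{rem}
Lemma~\ref{sign} holds for every simply laced $\mathfrak g$. In types $E_6$ and $E_7$, however, we have no analogue of Lemma~\ref{GT}, and we do not know whether either of $\T$ and $\C$ contains the other.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BK} A. Berenstein and A. N. Kirillov, \emph{Groups generated by involutions, Gelfand--Tsetlin patterns, and combinatorics of Young tableaux}, St. Petersburg Math. J. 7 (1996), 77--127.

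\bibitem{BZ} A. Berenstein and A. Zelevinsky, \emph{Canonical bases for the quantum group of type $A_r$ and piecewise-linear combinatorics}, Duke Math. J. 82 (1996), 473--502.

\bibitem{BEH} D. Brown, B. Elek, and I. Halacheva, \emph{Cacti, toggles, and reverse plane partitions}, arXiv:2412.02614.

\bibitem{CGP} M. Chmutov, M. Glick, and P. Pylyavskyy, \emph{The Berenstein--Kirillov group and cactus groups}, J. Comb. Algebra 4 (2020), 111--140.

\bibitem{DEKM} A. Dranowski, B. Elek, J. Kamnitzer, and C. Morton-Ferguson, \emph{Heaps, crystals, and preprojective algebra modules}, Selecta Math. 30 (2024).

\bibitem{FOS} G. Fourier, M. Okado, and A. Schilling, \emph{Kirillov--Reshetikhin crystals for nonexceptional types}, Adv. Math. 222 (2009), 1080--1116.

\bibitem{GY} F. Gossow and O. Yacobi, \emph{On the action of the Weyl group on canonical bases}, preprint, 2023.

\bibitem{Hal} I. Halacheva, \emph{Skew Howe duality for crystals and the cactus group}, arXiv:2001.02262.

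\bibitem{HKRW} I. Halacheva, J. Kamnitzer, L. Rybnikov, and A. Weekes, \emph{Crystals and monodromy of Bethe vectors}, Duke Math. J. 169 (2020), 2337--2419.

\bibitem{Kob} T. Kobayashi, \emph{Multiplicity-free theorems of the restrictions of unitary highest weight modules with respect to reductive symmetric pairs}, in Progr. Math. 255, Birkh\"auser, 2008, 45--109.

\bibitem{Lus} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Ok98} S. Okada, \emph{Applications of minor summation formulas to rectangular-shaped representations of classical groups}, J. Algebra 205 (1998), 337--367.

\bibitem{Ok21} S. Okada, \emph{Birational rowmotion and Coxeter-motion on minuscule posets}, Electron. J. Combin. 28 (2021), Paper 1.17.

\bibitem{Rush} D. B. Rush, \emph{On order ideals of minuscule posets III: The CDE property}, arXiv preprint, 2016.

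\bibitem{Rush26} D. B. Rush, \emph{Quiver bases of Cartan squares of minuscule representations}, arXiv:2609.29475.

\bibitem{RS} D. B. Rush and X. Shi, \emph{On orbits of order ideals of minuscule posets}, J. Algebraic Combin. 37 (2013), 545--569.

\bibitem{RW} D. B. Rush and K. Wang, \emph{On orbits of order ideals of minuscule posets II: Homomesy}, arXiv preprint, 2015.

\bibitem{Stem} J. R. Stembridge, \emph{Canonical bases and self-evacuating tableaux}, Duke Math. J. 82 (1996), 585--606.

\end{thebibliography}

\end{document}
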